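\documentclass{article}

\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\B}{{\mathbb{B}}}
\newcommand{\mr}{{\mathcal{M}}}

\title{\bf A short proof of the Schwarz-Pick lemma\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schwarz-Pick lemma was extended by Bisi and Stoppato to the slice regular self-maps of the quaternionic unit ball. We prove their theorem, with its four inequalities and its equality case, from the multiplication of power series and the complex maximum principle. The argument needs no functions with poles, no group actions, no Leibniz rules and no interpolation theory.
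\end{abstract}

\section{Introduction}

A holomorphic self-map of the unit disc $\Delta\subset\cc$ cannot increase hyperbolic distances. This is the content of Pick's form \cite{pick} of the Schwarz lemma.

\begin{theorem}
For every holomorphic $f:\Delta\to\Delta$ and all $p,z\in\Delta$,
\[
\left|\frac{f(z)-f(p)}{1-\overline{f(p)}f(z)}\right|\leq\left|\frac{z-p}{1-\bar pz}\right|,
\qquad
\frac{|f'(p)|}{1-|f(p)|^2}\leq\frac1{1-|p|^2}.
\]
\end{theorem}

On the unit ball $\B$ of the quaternions $\hh$, a counterpart of this result holds for the functions introduced by Gentili and Struppa \cite{advances}.

\begin{definition}
A function $f:\B\to\hh$ is \emph{(slice) regular} if, for each $I\in\hh$ with $I^2=-1$, its restriction to the disc $\B_I=\B\cap(\rr+I\rr)$ is real differentiable and satisfies $\left(\frac{\partial}{\partial x}+I\frac{\partial}{\partial y}\right)f(x+Iy)=0$.
\end{definition}

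Equivalently \cite{advances}, $f$ is the sum of a power series $\sum_{n\geq0}q^na_n$ with $a_n\in\hh$ that converges in $\B$. Its \emph{Cullen derivative} \cite{advances} and its \emph{spherical derivative} \cite{perotti} are
\[
\partial_cf(q)=\sum_{n\geq1}q^{n-1}na_n,\qquad \partial_sf(q)=(q-\bar q)^{-1}(f(q)-f(\bar q)),
\]
with $\partial_sf=\partial_cf$ at real points. The statement below also involves the regular product $*$, the reciprocal $f^{-*}$, the symmetrization $f^s$ and the differential quotient $R_pf$, all recalled in section \ref{sec:algebra}.

\begin{theorem}[Schwarz-Pick lemma, \cite{BS}]\label{main}
For every regular $f:\B\to\B$ and every $p\in\B$, the inequalities
\begin{align}
|(f-f(p))*(1-\overline{f(p)}*f)^{-*}|&\leq|(q-p)*(1-\bar p*q)^{-*}|,\label{sp1}\\
|R_pf*(1-\overline{f(p)}*f)^{-*}|&\leq|(1-\bar p*q)^{-*}|\label{sp2}
\end{align}
hold at all $q\in\B$, and
\begin{align}
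\big|\big(\partial_cf*(1-\overline{f(p)}*f)^{-*}\big)(p)\big|&\leq\frac1{1-|p|^2},\label{sp3}\\
\frac{|\partial_sf(p)|}{|1-f^s(p)|}&\leq\frac1{|1-\bar p^2|}.\label{sp4}
\end{align}
All four are equalities when $f$ is a regular M\"obius transformation of $\B$. For any other $f$ they are all strict, apart from \eqref{sp1} at $q=p$, where both sides vanish.
\end{theorem}

We know of two earlier proofs. That of Bisi and Stoppato \cite{BS} works in the ring of quotients of regular functions. It relies on the description of the zeros of $f^s$ and on a formula that expresses regular quotients as pointwise quotients composed with a diffeomorphism. It also uses two actions of $Sp(1,1)$, which were shown in \cite{volumeindam,moebius} to preserve both the regular self-maps of $\B$ and the regular M\"obius transformations. The derivative estimates then require two Leibniz rules and a computation with spherical values.

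Alpay, Bolotnikov, Colombo and Sabadini \cite{ABCS} deduce the Schwarz-Pick inequality from their description of all solutions to the quaternionic Nevanlinna-Pick problem. This is the proof singled out as shorter in \cite{RW}. The description of the solutions rests in turn on positive kernels and on the theory of multipliers of the quaternionic Hardy space.

The present proof uses none of these tools. Like the complex proof and the one in \cite{BS}, it applies the maximum principle to a hyperbolic difference quotient $h_p$, a function studied in \cite{BM} over $\cc$ and in \cite{BC} over $\hh$. Three observations replace the rest.
\begin{enumerate}
\item A regular product is easy to estimate when its \emph{right} factor is bounded. We therefore clear denominators so that the bounded function stands on the right. An unwanted left factor $q-p$ is removed, one point at a time, by multiplying it by a constant.
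\item The equality case does not depend on $p$, because $|h_p(0)|$ is a value of $|h_0|$. For $p=0$, it is just the formula defining a regular M\"obius transformation. This settles both directions of the equality case at once.
\item Inequalities \eqref{sp3} and \eqref{sp4} are \eqref{sp2} at the points $p$ and $\bar p$, so no product has to be differentiated.
\end{enumerate}
The constant in the first observation solves a Sylvester equation, a familiar device in quaternionic interpolation \cite{bolotnikov}. The second observation adapts the symmetry $|h_p(z)|=|h_z(p)|$ of the complex difference quotient (see \cite{BM}).

Section \ref{sec:algebra} contains three standard facts on power series, with their proofs. Theorem \ref{main} is proven in section \ref{sec:proof}.

\section{Regular products and M\"obius transformations of $\B$}\label{sec:algebra}

All functions in this section are regular on $\B$. For $\varphi=\sum q^na_n$ and $\psi=\sum q^nb_n$, the \emph{regular product}, the \emph{regular conjugate} and the \emph{symmetrization} are
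\[
\varphi*\psi=\sum_{m,n\geq0}q^{m+n}a_mb_n,\qquad \varphi^c=\sum_{n\geq0}q^n\bar a_n,\qquad \varphi^s=\varphi*\varphi^c=\varphi^c*\varphi.
\]
One reads off the coefficients that $*$ is associative, that $(\varphi*\psi)^c=\psi^c*\varphi^c$ and that $\varphi^s$ has real coefficients. If $\varphi$ has real coefficients, then $\varphi*\psi=\psi*\varphi=\varphi\psi$. For a constant $a$, we have $\varphi*a=\varphi a$ and $a*q=qa$. Products are evaluated by the following rule (see \cite{zeros}).

\begin{lemma}\label{product}
Given $q\in\B$, set $q'=\varphi(q)^{-1}q\,\varphi(q)$ if $\varphi(q)\neq0$ and $q'=q$ otherwise. Then $|q'|=|q|$ and
\[
(\varphi*\psi)(q)=\varphi(q)\,\psi(q').
\]
\end{lemma}

\begin{proof}
Summing over $m$ first gives $(\varphi*\psi)(q)=\sum_nq^n\varphi(q)b_n$, and $q^n\varphi(q)=\varphi(q)(q')^n$.
\end{proof}

Thus $(\varphi*\psi)(q)$ depends on $\varphi$ only through the value $\varphi(q)$, and it vanishes when this value does. In particular, a function that is invertible with respect to $*$ has no zeros. Moreover, at every point of $\B$,
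\begin{equation}\label{bound}
|\varphi*\psi|\leq|\varphi|\,\sup_\B|\psi|.
\end{equation}

\begin{lemma}\label{inverse}
If $\sup_\B|\varphi|<1$, then $1-\varphi$ is invertible with respect to $*$.
\end{lemma}

\begin{proof}
By \eqref{bound}, the series $1+\varphi+\varphi*\varphi+\cdots$ converges uniformly. Its sum is regular, by Weierstrass's theorem on each $\B_I$. By \eqref{bound} again, we may multiply it term by term by $1-\varphi$, on either side, and the result is $1$.
\end{proof}

The inverse of an invertible $\psi$ is written $\psi^{-*}$. It agrees with the usual \emph{regular reciprocal} $(\psi^s)^{-1}\psi^c$, since $\psi^s$ is invertible and $\psi^s\psi^{-*}=\psi^c$. By lemma \ref{inverse}, both $1-\bar a*f$ and $1-f\bar a$ are invertible whenever $a\in\B$ and $f(\B)\subseteq\B$. In particular, for $p\in\B$ we may set
\[
K_p=(1-q\bar p)^{-*}=\sum_{n\geq0}q^n\bar p^n,\qquad \mr_p=(q-p)*K_p.
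\]
The functions $q-p$, $1-q\bar p$ and $K_p$ commute with respect to $*$, because their coefficients commute. Note that $K_p$ has no zeros, and that $\mr_p$ vanishes only at $p$ because $\mr_p*(1-q\bar p)=q-p$.

\begin{definition}
The \emph{regular M\"obius transformations} of $\B$ are the functions $\mr_bu=(1-q\bar b)^{-*}*(q-b)u$ with $b\in\B$ and $u\in\partial\B$.
\end{definition}

This is the usual explicit form of the class introduced in \cite{moebius}. Finally, we construct the \emph{differential quotient} $R_pf$.

\begin{lemma}\label{quotient}
For each regular $f$ and each $p\in\B$, there is a unique regular $R_pf$ with $f-f(p)=(q-p)*R_pf$. It satisfies $R_pf(p)=\partial_cf(p)$ and $R_pf(\bar p)=\partial_sf(p)$.
\end{lemma}

\begin{proof}
Let $f=\sum q^na_n$ and $r_n=\sum_{k\geq0}p^ka_{n+k+1}$. For $|p|<t<1$ we have $a_n=O(t^{-n})$, hence $r_n=O(t^{-n})$, so $R_pf=\sum q^nr_n$ converges in $\B$. The factorization follows from $r_{n-1}-pr_n=a_n$ and $-pr_0=a_0-f(p)$. It is unique because a product of nonzero power series is nonzero. On a disc $\B_I$ containing $p$ it reads $f(z)-f(p)=(z-p)R_pf(z)$, which gives the two values.
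\end{proof}

\section{The Schwarz-Pick lemma}\label{sec:proof}

We use the maximum modulus principle (see \cite{advances}) in the following form.

\begin{lemma}\label{maximum}
If $h$ is regular on $\B$ and $\limsup_{|q|\to1}|h(q)|\leq1$, then either $|h|<1$ in $\B$ or $h$ is a constant of modulus $1$.
\end{lemma}

\begin{proof}
If $|h|\geq1$ somewhere, then $|h|$ attains its maximum at a point of some $\B_I$. On that disc, $h$ is a holomorphic map into $\hh\cong\cc^2$, where $I$ acts on the left, so it is constant by the complex maximum principle. Hence the series of $h$ reduces to its constant term, whose modulus must be $1$.
\end{proof}

We also need an identity, valid for all $x,y,a\in\hh$:
\begin{equation}\label{squares}
|x-y\bar a|^2-|y-xa|^2=(1-|a|^2)(|x|^2-|y|^2).
\end{equation}
It holds because both squares on the left have the cross term $-2\,\mathrm{Re}(xa\bar y)$. We first treat functions that vanish at $p$.

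\begin{theorem}\label{zero}
Let $Q$ be regular on $\B$, let $p\in\B$, and set $g=(q-p)*Q$ and $h=(1-q\bar p)*Q$. If $|g|\leq1$ in $\B$, then either $|h|<1$ in $\B$ or $h$ is a constant of modulus $1$.
\end{theorem}

\begin{proof}
Fix $z\in\B$ with $|z|>|p|$. Since $|zv-vp|\geq(|z|-|p|)|v|$, the real linear map $v\mapsto zv-vp$ of $\hh$ is invertible. Choose $v$ with $zv-vp=1$, and evaluate
\[
v*(q-p)*h=v*(1-q\bar p)*g
\]
at $z$. By lemma \ref{product} the left side equals $h(z)$. Hence \eqref{bound} and \eqref{squares} give
\[
|h(z)|^2\leq|v-zv\bar p|^2=1+(1-|p|^2)(1-|z|^2)|v|^2\leq1+\frac{1-|z|^2}{(|z|-|p|)^2}.
\]
The last expression tends to $1$ as $|z|\to1$, so lemma \ref{maximum} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Write $a=f(p)$, $R=R_pf$, $D=1-\bar a*f$ and
\[
Q=R*D^{-*},\qquad g_p=(q-p)*Q=(f-a)*D^{-*},\qquad h_p=(1-q\bar p)*Q.
\]

\medskip\noindent\emph{Inequalities \eqref{sp1} and \eqref{sp2}.}
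The equation $g_p*D=f-a$, which determines $g_p$, can be rearranged as
\begin{equation}\label{solved}
g_p+a=(1+g_p\bar a)*f.
\end{equation}
So $|g_p+a|\leq|1+g_p\bar a|$ by \eqref{bound}. By \eqref{squares} with $x=1$ and $y=-g_p$, this means $|g_p|\leq1$. According to theorem \ref{zero}, either $|h_p|<1$ in $\B$, or $h_p$ is a constant of modulus $1$. In the latter case we call $p$ \emph{extremal}. Since
\[
g_p=\mr_p*h_p,\qquad Q=K_p*h_p,
\]
lemma \ref{product} yields $|g_p|\leq|\mr_p|$ and $|Q|\leq|K_p|$, which are \eqref{sp1} and \eqref{sp2}. Both are equalities throughout $\B$ if $p$ is extremal. Otherwise they are strict wherever the right side is nonzero, that is, everywhere except for \eqref{sp1} at $p$.

\medskip\noindent\emph{Inequalities \eqref{sp3} and \eqref{sp4} are instances of \eqref{sp2}.}
Since $R(p)=\partial_cf(p)$, lemma \ref{product} gives $Q(p)=(\partial_cf*D^{-*})(p)$. As $K_p(p)=(1-|p|^2)^{-1}$, inequality \eqref{sp2} at $p$ is \eqref{sp3}.

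Next, $D=1-f^s+(f-a)^c*f=1-f^s+R^c*(q-\bar p)*f$. Multiply by $R$ on the left and by $D^{-*}$ on the right. Since $f^s$ and $R^s$ have real coefficients,
\[
R=(1-f^s)\,Q+(q-\bar p)*R^s*f*D^{-*}.
\]
The last term vanishes at $\bar p$, and $f^s(\bar p)=\overline{f^s(p)}$. Therefore
\[
|\partial_sf(p)|=|R(\bar p)|=|1-f^s(p)|\,|Q(\bar p)|.
\]
Here $1-f^s(p)\neq0$, because in $1-f^s=(1-f\bar a)^c-(f-a)*f^c$ the first term is invertible and the second vanishes at $p$. As $K_p(\bar p)=(1-\bar p^2)^{-1}$, inequality \eqref{sp2} at $\bar p$ is \eqref{sp4}.

\medskip\noindent\emph{The equality case.}
It remains to show that $p$ is extremal if and only if $f$ is a regular M\"obius transformation. Let $a_0=f(0)$.

Suppose first that $p=0$, and let $u\in\partial\B$. Since $g_0=qh_0$, equation \eqref{solved} shows that $h_0\equiv u$ if and only if $qu+a_0=(1+qu\bar a_0)*f$. This says that $f=\mr_bu$ with $b=-a_0\bar u$. The condition on $b$ is no restriction, because $\mr_b(0)u=-bu$. The claim is thus true for $p=0$.

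Now let $p\neq0$. Expanding both sides shows, as in \cite{volumeindam}, that
\[
(1-f\bar a_0)*(f-a_0)=(f-a_0)*(1-\bar a_0*f),
\]
whence $(1-f\bar a_0)*g_0=f-a_0$. Evaluate this equation at $p$, and $g_p*D=f-a$ at $0$. For some $p'$ with $|p'|=|p|$, we obtain
\[
|1-a\bar a_0|\,|p|\,|h_0(p')|=|a-a_0|=|p|\,|h_p(0)|\,|1-\bar aa_0|.
\]
Since $|1-a\bar a_0|=|1-\bar aa_0|\neq0$, it follows that $|h_p(0)|=|h_0(p')|$. Each of $|h_p|$ and $|h_0|$ is either identically $1$ or everywhere less than $1$. Hence $p$ is extremal if and only if $0$ is.
\end{proof}

The pointwise form of \eqref{sp3} given in \cite{BS} follows as well. Lemma \ref{product}, applied twice to $R=Q*(1-\bar a*f)$ at $p$, provides a point $\tilde p$ with the same real part and modulus as $p$ such that $\partial_cf(p)=Q(p)(1-\bar af(\tilde p))$. Consequently,
\[
\frac{|\partial_cf(p)|}{|1-\overline{f(p)}f(\tilde p)|}\leq\frac1{1-|p|^2}.
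\]

\begin{thebibliography}{99}

\bibitem{ABCS}
D.~Alpay, V.~Bolotnikov, F.~Colombo, and I.~Sabadini.
Self-mappings of the quaternionic unit ball: multiplier properties, the Schwarz-Pick inequality, and the Nevanlinna-Pick interpolation problem.
\emph{Indiana Univ. Math. J.}, 64:151--180, 2015. arXiv:1308.2658.

\bibitem{BM}
A.~F. Beardon and D.~Minda.
A multi-point Schwarz-Pick lemma.
\emph{J. Anal. Math.}, 92:81--104, 2004.

\bibitem{BC}
C.~Bisi and D.~Cordella.
Multipoint Schwarz-Pick lemma for the quaternionic case.
arXiv:2312.09664.

\bibitem{BS}
C.~Bisi and C.~Stoppato.
The Schwarz-Pick lemma for slice regular functions.
\emph{Indiana Univ. Math. J.}, 61:297--317, 2012. arXiv:1209.2060.

\bibitem{volumeindam}
C.~Bisi and C.~Stoppato.
Regular vs. classical M\"obius transformations of the quaternionic unit ball.
In \emph{Advances in Hypercomplex Analysis}, Springer, 2013. arXiv:1209.2351.

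\bibitem{bolotnikov}
V.~Bolotnikov.
Polynomial interpolation over quaternions.
\emph{J. Math. Anal. Appl.}, 421:567--590, 2015.

\bibitem{zeros}
G.~Gentili and C.~Stoppato.
Zeros of regular functions and polynomials of a quaternionic variable.
\emph{Michigan Math. J.}, 56:655--667, 2008.

\bibitem{advances}
G.~Gentili and D.~C. Struppa.
A new theory of regular functions of a quaternionic variable.
\emph{Adv. Math.}, 216:279--301, 2007.

\bibitem{perotti}
R.~Ghiloni and A.~Perotti.
Slice regular functions on real alternative algebras.
\emph{Adv. Math.}, 226:1662--1691, 2011.

\bibitem{pick}
G.~Pick.
\"Uber eine Eigenschaft der konformen Abbildung kreisf\"ormiger Bereiche.
\emph{Math. Ann.}, 77:1--6, 1915.

\bibitem{RW}
G.~Ren and X.~Wang.
Julia theory for slice regular functions.
\emph{Trans. Amer. Math. Soc.}, 369:861--885, 2017. arXiv:1502.02368.

\bibitem{moebius}
C.~Stoppato.
Regular Moebius transformations of the space of quaternions.
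\emph{Ann. Global Anal. Geom.}, 39:387--401, 2011.

\end{thebibliography}

\end{document}
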